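\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\indica}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{{\bf x}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\iy}{\infty}

\title{A short proof of the sampling asymptotics for regular exchangeable coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This note concerns a sample of size $n$ whose genealogy is a regular exchangeable coalescent ($\Xi$-coalescent) that comes down from infinity, with neutral mutations at rate $\gamma$. Limic proved that the numbers of families in the infinite sites and the infinite alleles model are both asymptotic, in probability, to $\gamma\int_1^n q\,dq/\psi(q)$, where $\psi$ is an explicit function of $\Xi$. A short self-contained proof is given here. Dynkin's formula is applied once, to the normalizing integral itself, and the two mutation models are compared by a first moment bound. The speed of coming down from infinity is not used. Limic's companion results are recovered as well. In addition, the two numbers are asymptotically equal without regularity, and for regular coalescents the asymptotics holds in the mean whenever $\psi(q)/q\to\iy$.
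\end{abstract}

\noindent {\em Running Head:} Sampling asymptotics for exchangeable coalescents

\section{Introduction}
In Kingman's coalescent \cite{king82} each pair of ancestral lineages merges at rate $1$. When neutral mutations are placed on the resulting tree, the genetic diversity of the sample can be computed exactly. The allelic partition is described by the formula of Ewens \cite{ewens}, and the number of segregating sites by that of Watterson \cite{watterson}.

Populations in which a few individuals can have very many offspring call for richer models. These are the {\em $\La$-coalescents} of Pitman \cite{pit99} and Sagitov \cite{sag99}, where many lineages may merge at once, and the {\em $\Xi$-coalescents} or {\em exchangeable coalescents} of M\"ohle and Sagitov \cite{mohsag} and Schweinsberg \cite{schw}, where several such mergers may be simultaneous. For these models one looks for asymptotic sampling formulae.

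Limic \cite{limic12} found the first order asymptotics of the number of segregating sites and of the number of alleles for every regular $\Xi$-coalescent that comes down from infinity (Theorem \ref{Tfull} below). Her proof starts from drift and variance estimates, established in \cite{limic10}, for the logarithm of the number of lineages. These show that the number of lineages initially follows the solution of a differential equation. The analysis is repeated for the mutation-free lineages, and the outcome is integrated over time, using the integral test for coming down from infinity and a passage to subsequences. For $\La$-coalescents the theorem was obtained in parallel by Berestycki et al.~\cite{bbl2}, who rely on the speed of coming down from infinity found in \cite{bbl1}. Diehl and Kersting \cite{diker} later proved the law of large numbers for the tree length of all $\La$-coalescents without dust. They avoid the speed by working with the jump chain, during an initial period in which all its jumps are shown to be relatively small, and approximating Riemann sums.

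The present note gives a shorter route to Limic's theorem. The proof is Section \ref{S:full}, and it uses no earlier result on coalescents. We apply the generator of the lineage count to the function $f$ that is the expected answer. An elementary inequality bounds the error of linearizing $f$ across a jump from $b$ to $j$ by $(1-j/b)^2f(b)$, for jumps of {\em every} size, and regularity says that $(1-j/b)^2$ accumulates at a bounded rate. Hence all errors are measured in units of $f$ itself. There is no need to follow the trajectory, to exclude large jumps, or to stop the process at some level. The mutation-free lineages need no dynamical analysis either: the tree is a union of $n$ lines issued from the leaves, and the first mutation on each line gives rise to an allele.

Several ingredients have appeared before. A remark in \cite[Section 1.2]{bbl2} observes that essentially the same $f$ yields a submartingale, and thereby an upper bound on the mean length. The combination of an $L^2$ martingale estimate with monotonicity properties like (\ref{Emono}) is used in \cite{diker}, which is the closest work in method. Rate computations like (\ref{Erates}) are standard, see \cite{schw,limic10}. Following a lineage by its smallest label is the idea of the lookdown construction of Donnelly and Kurtz \cite{donkur}, and its use for comparing the two mutation models goes back to \cite{bbl2}. The contribution here is the two-sided bound of Lemma \ref{Lgen}, and the observation that this bound and a first moment estimate suffice.

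The notation follows \cite{limic12} where possible. Write $x\wedge y$ for the minimum of $x$ and $y$, $x^+$ for the positive part of $x$, and $\|Z\|_2=(\E Z^2)^{1/2}$. Let
\[
\Delta:=\Big\{\bx=(x_1,x_2,\ldots):\ x_1\geq x_2\geq\ldots\geq 0,\ \sum_i x_i\leq 1\Big\}.
\]
Unless stated otherwise, limits and tightness refer to $n\to\iy$.

Section \ref{S:prelim} describes the model. The results are stated in Section \ref{S:results}, together with two extensions, and all proofs are collected in Section \ref{S:arguments}.

\section{Definitions and preliminaries}
\label{S:prelim}
\subsection{The model}
Fix a probability measure $\Xi$ on $\Delta$. Let $a$ be its mass at ${\bf 0}=(0,0,\ldots)$, and let $\nu(d\bx):=\Xi(d\bx)/\sum_i x_i^2$ on $\Delta\setminus\{{\bf 0}\}$, so that
\begin{equation}
\label{Enorm}
a+\int \sum_i x_i^2\,\nu(d\bx)=1.
\end{equation}
The {\em $n$-genealogy} starts from $n$ branches labeled $1,\ldots,n$, and all branches grow at unit speed. At each atom $(t,\bx)$ of a Poisson point process with intensity $dt\otimes\nu(d\bx)$, every branch independently takes color $i$ with probability $x_i$, or stays uncolored with probability $1-\sum_ix_i$. Branches of the same color then merge. In addition, each pair of branches merges at rate $a$. A merged branch carries all the labels of its constituents. By (\ref{Enorm}), any two given branches merge at total rate $1$.

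Let $\GG$ be the $\sigma$-field generated by the $n$-genealogy, and let $N^n(t)$ be the number of branches at time $t$. Set
\[
L^n(t):=\int_0^tN^n(u)\,du,\qquad \tau^n:=\inf\{t\geq0:N^n(t)=1\}.
\]
The process $N^n$ is a non-increasing Markov chain whose rates do not depend on $n$. It leaves each state $b\geq2$ at rate at least $1$, so $\E\tau^n<\iy$. The genealogy is {\em locally finite} (the coalescent {\em comes down from infinity}) if $(N^n(t))_{n\geq1}$ is tight for each $t>0$.

Given $\GG$, marks (mutations) fall on the branches as a Poisson process of rate $\gamma>0$ per unit length. Every branch is {\em open} at time $0$ and is {\em closed} once it receives a mark. A merger produces an open branch if and only if at least one of the merging branches is open. A mark is called open or closed according to the state of the branch just before its arrival.

Let $N^{n;o}(t)$ and $N^{n;c}(t)$ count the open and the closed branches at time $t$, and put $\tau_b^{n;o}:=\inf\{t\geq0:N^{n;o}(t)\leq b\}$. Let $M^{n;o}(t)$ and $M^{n;c}(t)$ count the open and the closed marks up to time $t$, and put $M^n:=M^{n;o}+M^{n;c}$. Up to an error of at most $1$, the number of families is $M^n(\tau^n)$ in the infinite sites model and $M^{n;o}(\tau^n)$ in the infinite alleles model.

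\subsection{The normalizing functions}
For $q>0$ define
\[
\psi(q):=\frac{aq^2}{2}+\int\sum_i(e^{-qx_i}-1+qx_i)\,\nu(d\bx).
\]
This function is positive, convex and continuously differentiable. From (\ref{Enorm}) and
\[
e^{-z}-1+z=z\int_0^1(1-e^{-zu})\,du=z^2\int_0^1(1-u)e^{-zu}\,du
\]
one sees that
\begin{equation}
\label{Emono}
\frac{q}{\psi(q)}\ \mbox{is non-increasing,}\qquad
\frac{q^2}{\psi(q)}\ \mbox{is non-decreasing and at least }2.
\end{equation}
In particular $\int_0^1dy/\psi(y)=\iy$, so for $q>0$ and $t\geq0$ there is a unique $v^q(t)\in(0,q]$ with $\int_{v^q(t)}^q dy/\psi(y)=t$. Let
\[
\ell(q):=\int_1^q\frac{y}{\psi(y)}\,dy,\qquad \ell_t(q):=\int_0^tv^q(u)\,du.
\]
By (\ref{Emono}), $\ell(n)\geq2\log n\to\iy$.

\section{Main results}
\label{S:results}
The coalescent is called {\em regular} if
\begin{equation}
\label{ER}
\tag{R}
K:=a+\int\Big(\sum_ix_i\Big)^2\nu(d\bx)<\iy.
\end{equation}
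By (\ref{Enorm}) one always has $K\geq1$, with equality for $\La$-coalescents.

The four statements below are numbered as in \cite{limic12}. The first two concern small times, and here they are proved for every $\Xi$.

\begin{theorem}
\label{Tinit}
Let $n_0\in\N$, $\theta\in(0,1)$ and $t,\lambda>0$, and put $\sigma^n:=t\wedge\tau_{n_0}^{n;o}$. Then
\begin{align}
\label{Einit1}
\sup_{n>n_0}\E\left(\frac{M^{n;c}(\sigma^n)}{\gamma L^n(\sigma^n)}\right)&\leq\frac{(\gamma t)^\theta}{1-\theta},\\
\label{Einit2}
\limsup_n\P\big(M^{n;c}(\sigma^n)\geq\lambda M^n(\sigma^n)\big)&\leq\frac{2(\gamma t)^\theta}{(1-\theta)\lambda}.
\end{align}
\end{theorem}

\begin{proposition}
\label{PN}
For all $n\in\N$ and $s,\lambda>0$,
\[
\P\left(\sup_{t\in[0,s]}\frac{N^{n;c}(t)}{N^n(t)}\geq\lambda\right)\leq\frac{\gamma s}{\lambda}.
\]
\end{proposition}

\begin{remark}
The versions in \cite{limic12} assume (\ref{ER}) and involve exponents $\alpha\in(0,1/2)$ and $\beta>0$. They follow by taking $\lambda=t^\beta$ and $\theta\in\{\alpha,1-2\alpha\}$ in Theorem \ref{Tinit}, and $\lambda=8s^\alpha$ in Proposition \ref{PN}. For $n\leq n_0$ one has $\sigma^n=0$, and there is nothing to estimate.
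\hfill$\Diamond$
\end{remark}

The sampling formula is the principal result.

\begin{theorem}[Limic]
\label{Tfull}
Assume that the genealogy is locally finite and regular. Then
\[
\frac{M^n(\tau^n)}{M^{n;o}(\tau^n)},\qquad\frac{M^n(\tau^n)}{\gamma\,\ell(n)},\qquad\frac{M^{n;o}(\tau^n)}{\gamma\,\ell(n)}
\]
all converge to $1$ in probability.
\end{theorem}

It has a counterpart for a tree that is cut at a deterministic height.

\begin{theorem}[Limic]
\label{Tpartial}
Assume that the genealogy is locally finite and regular. Let $(t_n)_{n\geq1}$ be positive and bounded, with $\ell_{t_n}(n)\to\iy$. Then
\[
\frac{M^n(t_n)}{M^{n;o}(t_n)},\qquad\frac{M^n(t_n)}{\gamma\,\ell_{t_n}(n)},\qquad\frac{M^{n;o}(t_n)}{\gamma\,\ell_{t_n}(n)}
\]
all converge to $1$ in probability.
\end{theorem}

\subsection{Extensions and further comments}
The proof of Theorem \ref{Tpartial} comes with an explicit error bound. Under (\ref{ER}) alone, the case $s=t$ of (\ref{Ekeyt}) below reads
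\[
\left\|\frac{L^n(t)}{\ell_t(n)}-1\right\|_2\leq\sqrt{Kt}+Kt,\qquad n\in\N,\ t>0.
\]
The method also separates the roles of the two hypotheses in Theorem \ref{Tfull}.

\begin{theorem}
\label{Text}
{\rm (a)} For every locally finite genealogy, regular or not, the ratio $M^n(\tau^n)/M^{n;o}(\tau^n)$ converges to $1$ in probability.

\noindent
{\rm (b)} Assume (\ref{ER}), and that $\psi(q)/q\to\iy$ as $q\to\iy$. Then
\[
\frac{L^n(\tau^n)}{\ell(n)},\qquad\frac{M^n(\tau^n)}{\gamma\,\ell(n)},\qquad\frac{M^{n;o}(\tau^n)}{\gamma\,\ell(n)}
\]
all converge to $1$ in $L^1$.
\end{theorem}

\begin{remark}
For a $\La$-coalescent, $\psi(q)/q\to\iy$ means that there is no dust. In this setting the first two limits in (b) are due to Diehl and Kersting \cite{diker}, and the last two form the dust-free case of a conjecture in \cite[Section 1.2]{bbl2}. Part (b) covers the Bolthausen--Sznitman coalescent, which is not locally finite; see \cite{drmota,basgol} and \cite[Remark 8]{limic12} for this example. For coalescents with dust the rescaled length has a random limit \cite{mohle}.
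\hfill$\Diamond$
\end{remark}

\section{The arguments}
\label{S:arguments}
The superscript $n$ is dropped when no confusion can arise. Let $r(b,j)$ be the rate at which $N$ jumps from $b$ to $j<b$, and set
\[
Gf(b):=\sum_{j<b}r(b,j)\,(f(j)-f(b)),\qquad Qf(b):=\sum_{j<b}r(b,j)\,(f(j)-f(b))^2.
\]
We use Dynkin's formula for a Markov chain on a finite set: for any function $f$, the process
\begin{equation}
\label{Edynkin}
X(s):=f(N(s))-f(n)-\int_0^sGf(N(u))\,du
\end{equation}
is a martingale, and so is $X(s)^2-\int_0^sQf(N(u))\,du$. The same holds for a function $f=f(u,b)$ that is $C^1$ in the time variable $u$, with $\partial_uf+Gf$ in place of $Gf$.

\subsection{Proof of Theorem \ref{Tfull}}
\label{S:full}
Let $\mu(b):=\sum_{j<b}r(b,j)(b-j)$. We need only two facts about the rates:
\begin{equation}
\label{Erates}
0\leq\psi(b)-\mu(b)\leq\frac b2,\qquad\sum_{j<b}r(b,j)\Big(1-\frac jb\Big)^2\leq K.
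\end{equation}
To check them, let an atom $\bx$ act on $b$ branches. If $Y_i$ of them take color $i$, the count drops by $D=\sum_i(Y_i-1)^+$, which has mean $\sum_i(bx_i-1+(1-x_i)^b)$. Adding the contribution $a\binom b2$ of pair mergers, we get
\[
\psi(b)-\mu(b)=\frac{ab}2+\int\sum_i\big(e^{-bx_i}-(1-x_i)^b\big)\,\nu(d\bx).
\]
Since $0\leq e^{-bx}-(1-x)^b\leq b(e^{-x}-1+x)\leq bx^2/2$ on $[0,1]$, the first fact follows from (\ref{Enorm}). Next, $Y=\sum_iY_i$ is binomial and $D\leq(Y-1)^+$, so $\E D^2\leq\E[Y(Y-1)]\leq b^2(\sum_ix_i)^2$. Integrating against $\nu$ and adding $a\binom b2$ gives the second.

\begin{lemma}
\label{Lgen}
Assume (\ref{ER}). Let $f\in C^1([1,\iy))$ be such that $f'$ is non-increasing, $qf'(q)$ is non-decreasing, and $0\leq qf'(q)\leq f(q)$. Then for all $b\in\N$,
\[
|Gf(b)+\psi(b)f'(b)|\leq Kf(b),\qquad Qf(b)\leq Kf(b)^2.
\]
\end{lemma}

\begin{proof}
Let $1\leq j<b$ and $\delta:=1-j/b$. Since $f$ is non-decreasing and $f(q)/q$ is non-increasing,
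\[
0\leq f(b)-f(j)\leq\delta f(b).
\]
Together with (\ref{Erates}), this bounds $Qf$. For $q\in[j,b]$ the monotonicity assumptions give $(1-\delta)f'(q)\leq f'(b)\leq f'(q)$. Integrating over $[j,b]$ yields
\[
0\leq f(b)-f(j)-(b-j)f'(b)\leq\delta\,(f(b)-f(j))\leq\delta^2f(b).
\]
Multiply by $r(b,j)$ and sum over $j$. By (\ref{Erates}), the number $-Gf(b)-\mu(b)f'(b)$ lies in $[0,Kf(b)]$. So does $(\psi(b)-\mu(b))f'(b)$, because it is at most $bf'(b)/2$ and $K\geq1$. Subtracting one from the other completes the proof.
\end{proof}

The next lemma passes from length to marks, and holds for every $\Xi$.

\begin{lemma}
\label{Lmarks}
Let $\rho=\rho^n$ be finite $\GG$-measurable times. For each $s>0$,
\begin{equation}
\label{Eclosed}
\E(M^c(\rho)\,|\,\GG)\leq\gamma^2sL(\rho)+\gamma\,(L(\rho)-L(s))^+.
\end{equation}
If $L(\rho)\to\iy$ in probability and $(L(\rho)-L(s))^+$ is tight for each $s>0$, then $M(\rho)/(\gamma L(\rho))$ and $M^o(\rho)/(\gamma L(\rho))$ converge to $1$ in probability.
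\end{lemma}

\begin{proof}
Assign each branch to {\em line} $i$, where $i$ is its smallest label. Line $i$ is alive during an interval $[0,T_i)$, and $N(u)$ is the number of lines alive at time $u$. Mergers cannot close an open line, so the first mark on each line is open. Given $\GG$, the mean number of closed marks on line $i$ up to time $T=T_i\wedge\rho$ is therefore at most $\gamma T-(1-e^{-\gamma T})=\gamma\int_0^T(1-e^{-\gamma u})\,du$. Summing over $i$,
\[
\E(M^c(\rho)\,|\,\GG)\leq\gamma\int_0^\rho(1-e^{-\gamma u})N(u)\,du.
\]
Splitting the integral at $s$ gives (\ref{Eclosed}).

Now divide (\ref{Eclosed}) by $L(\rho)$, and let $n\to\iy$ and then $s\to0$. The conditional Markov inequality shows that $M^c(\rho)/L(\rho)\to0$ in probability. Finally, given $\GG$ the variable $M(\rho)$ is Poisson with mean $\gamma L(\rho)$, so $M(\rho)/(\gamma L(\rho))\to1$ in probability.
\end{proof}

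\begin{proof}[Proof of Theorem \ref{Tfull}]
Take $f:=\ell+\ell'(1)$, so that $\psi(q)f'(q)=q$. The monotonicity assumptions of Lemma \ref{Lgen} hold by (\ref{Emono}), and $f(q)\geq(q-1)f'(q)+f'(1)\geq qf'(q)$. Formula (\ref{Edynkin}) can be written as
\begin{equation}
\label{Eident}
L(s)+\ell(N(s))-\ell(n)=X(s)+\int_0^s(Gf+\psi f')(N(u))\,du.
\end{equation}
Since $f(N(u))\leq f(n)$, Lemma \ref{Lgen} gives
\begin{equation}
\label{Ekey}
\|L(s)+\ell(N(s))-\ell(n)\|_2\leq(\sqrt{Ks}+Ks)\,f(n).
\end{equation}

Fix $s>0$. By local finiteness $N(s)$ is tight, and hence so is $\ell(N(s))$. The difference $L(\tau)-L(s)$ is tight as well. Indeed, it is at least $-s$, and given $N(s)=b$ its positive part has the law of the finite variable $L^b(\tau^b)$. As $f(n)\sim\ell(n)\to\iy$, Chebyshev's inequality and (\ref{Ekey}) imply, for each $\eps>0$,
\[
\limsup_n\P\big(|L(\tau)-\ell(n)|>2\eps\,\ell(n)\big)\leq(\sqrt{Ks}+Ks)^2/\eps^2.
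\]
Letting $s\to0$ shows that $L(\tau)/\ell(n)\to1$ in probability. Lemma \ref{Lmarks} with $\rho=\tau$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Tpartial}}
We repeat the argument with $\ell_t$ in place of $f$. Differentiating the equation that defines $v^q(t)$ gives $\partial_tv^q(t)=-\psi(v^q(t))$ and
\[
\partial_qv^q(t)=\frac{\psi(v^q(t))}{\psi(q)}=\exp\Big(-\int_0^t\psi'(v^q(u))\,du\Big).
\]
Thus $q\mapsto v^q(t)$ is increasing, and it is concave because $\psi$ is convex. It also vanishes at $0+$, so $v^q(t)/q$ is non-increasing. By integration in time, $\ell_t$ is non-decreasing and concave and vanishes at $0+$, whence $0\leq q\ell_t'(q)\leq\ell_t(q)$. Furthermore,
\begin{equation}
\label{Etransport}
\psi(q)\,\ell_t'(q)=\int_0^t\psi(v^q(u))\,du=q-v^q(t)=q-\partial_t\ell_t(q).
\end{equation}
Therefore $q\ell_t'(q)=(q^2/\psi(q))(1-v^q(t)/q)$ is non-decreasing, and Lemma \ref{Lgen} applies to $\ell_t$ for every $t\geq0$.

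Fix $t$, and let $X$ be the Dynkin martingale of $(u,b)\mapsto\ell_{t-u}(b)$. By (\ref{Etransport}), for $s\leq t$,
\[
L(s)+\ell_{t-s}(N(s))-\ell_t(n)=X(s)+\int_0^s(G\ell_{t-u}+\psi\,\ell_{t-u}')(N(u))\,du.
\]
Since $\ell_{t-u}(N(u))\leq\ell_t(n)$, Lemma \ref{Lgen} gives
\begin{equation}
\label{Ekeyt}
\|L(s)+\ell_{t-s}(N(s))-\ell_t(n)\|_2\leq(\sqrt{Ks}+Ks)\,\ell_t(n).
\end{equation}

Now fix $s>0$, and apply (\ref{Ekeyt}) to the times $s_n:=s\wedge t_n$ and $t_n$. Both $L(t_n)-L(s_n)$ and $\ell_{t_n-s_n}(N(s_n))$ vanish if $t_n\leq s$, and lie in $[0,t_nN(s)]$ otherwise. Hence they are tight. As $\ell_{t_n}(n)\to\iy$, we obtain
\[
\limsup_n\P\big(|L(t_n)-\ell_{t_n}(n)|>2\eps\,\ell_{t_n}(n)\big)\leq(\sqrt{Ks}+Ks)^2/\eps^2.
\]
Let $s\to0$, and apply Lemma \ref{Lmarks} with $\rho=t_n$.
\qed

\subsection{The small-time estimates}
Recall the lines, and their lifetimes $T_i$, from the proof of Lemma \ref{Lmarks}.

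\begin{proof}[Proof of Proposition \ref{PN}]
Condition on $\GG$, and list the lines by decreasing lifetime. Those alive at time $t$ are then the first $N(t)$. Extend the marks on each line to a Poisson process on $[0,\iy)$ by adding independent fictitious marks after the line dies. Let $\xi_k$ be the indicator that the $k$th line on the list has a mark, real or fictitious, in $[0,s]$. The $\xi_k$ are i.i.d.~with mean at most $\gamma s$. As an unmarked line is open,
\[
\sup_{t\in[0,s]}\frac{N^c(t)}{N(t)}\leq\max_{k\leq n}\frac{\xi_1+\ldots+\xi_k}{k}.
\]
These averages form a non-negative backward martingale, so Doob's maximal inequality gives the claim.
\end{proof}

We also need to know that the length diverges for every $\Xi$. More precisely,
\begin{equation}
\label{Ediv}
\P\Big(L^n(\eps)<\frac\eps2\log n\Big)\leq2\eps,\qquad\eps>0.
\end{equation}
Indeed, label $i$ meets each smaller label at rate $1$, so $\P(T_i\leq u)\leq(i-1)u$. With $H_n:=\sum_{i\leq n}1/i$, the variable $W:=\sum_{i\leq n}i^{-1}\indica{T_i\leq\eps/i}$ thus has mean at most $\eps H_n$. Since $L^n(\eps)=\sum_{i\leq n}(T_i\wedge\eps)\geq\eps(H_n-W)$, Markov's inequality gives (\ref{Ediv}).

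\begin{proof}[Proof of Theorem \ref{Tinit}]
The pair $(N,N^o)$ is a Markov chain. Closed marks arrive at rate $\gamma N^c$ and do not affect it. Given its path, $M^c(\sigma)$ is therefore Poisson with mean $\gamma\int_0^\sigma N^c(u)\,du$, as observed in \cite{limic12}. By Proposition \ref{PN} and the inequality $1\wedge z\leq z^\theta$,
\[
\E\left(\frac{M^c(\sigma)}{\gamma L(\sigma)}\right)
\leq\E\left(\sup_{u\leq t}\frac{N^c(u)}{N(u)}\right)
\leq\int_0^1\Big(\frac{\gamma t}{y}\Big)^\theta dy,
\]
which is (\ref{Einit1}).

For $\eps<t$ and $n>n_0$, we have $\sigma\geq\eps$ whenever lines $1,\ldots,n_0+1$ are alive and unmarked at time $\eps$. This fails with probability at most $(n_0+1)(n_0+\gamma)\eps$. Together with (\ref{Ediv}), this shows that $L(\sigma)\to\iy$ in probability. Now $M(\cdot)=\Pi(\gamma L(\cdot))$ for a unit rate Poisson process $\Pi$, and $\P(\inf_{y\geq A}\Pi(y)/y<1/2)\to0$ as $A\to\iy$. Hence $\P(M(\sigma)<\gamma L(\sigma)/2)\to0$, and (\ref{Einit2}) follows from (\ref{Einit1}) by Markov's inequality.
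\end{proof}

\subsection{Proof of Theorem \ref{Text}}
(a) Since $L(\tau)\geq L(\eps)-\eps$, the bound (\ref{Ediv}) shows that $L(\tau)\to\iy$ in probability. The tightness of $L(\tau)-L(s)$ was derived in Section \ref{S:full} without (\ref{ER}). So Lemma \ref{Lmarks} applies with $\rho=\tau$.

(b) Let $f=\ell+\ell'(1)$ again. By concavity, $-Gf(b)\geq\mu(b)f'(b)=b\mu(b)/\psi(b)$. The ratio $\mu(b)/\psi(b)$ is positive for $b\geq2$, and it tends to $1$ by (\ref{Erates}). It is therefore at least some $c>0$ for all $b\geq2$. Optional stopping of (\ref{Edynkin}) at $\tau$, which is allowed since $\E\tau<\iy$, gives
\begin{equation}
\label{Emean}
\E L^n(\tau^n)\leq\ell(n)/c,\qquad n\geq1.
\end{equation}
Put $I_n:=\E\int_0^\tau f(N(u))\,du$. As $f'(q)\to0$, for each $\eps>0$ there is $B\in\N$ such that $f(b)\leq\eps b$ for $b>B$. The mean time spent by $N$ in $\{2,\ldots,B\}$ is at most $B$. Thus $I_n\leq\eps\,\ell(n)/c+Bf(B)$, and so $I_n=o(\ell(n))$. By (\ref{Eident}) at time $\tau$ and Lemma \ref{Lgen},
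\[
\E|L(\tau)-\ell(n)|\leq\sqrt{Kf(n)I_n}+KI_n=o(\ell(n)).
\]
This is the first limit. The second follows because $\E|M(\tau)-\gamma L(\tau)|\leq(\gamma\,\E L(\tau))^{1/2}$.

For the third, note that $s\,\ell(N(s))\leq\int_0^\tau f(N(u))\,du$, since $N$ is non-increasing and $\ell(1)=0$. By the Markov property and (\ref{Emean}),
\[
\E(L(\tau)-L(s))^+\leq\E\,\ell(N(s))/c\leq I_n/(cs)=o(\ell(n)).
\]
Taking expectations in (\ref{Eclosed}), we conclude that $\limsup_n\E M^c(\tau)/\ell(n)\leq\gamma^2s$ for every $s>0$.
\qed

\end{document}
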